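\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ut}{U^{\mathrm{trop}}}
\newcommand{\Xt}{\mathcal X^{\mathrm{trop}}}
\newcommand{\De}{D^{\perp}_{\mathrm{Eff}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
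\newcommand{\imp}{$\Rightarrow$}
\newcommand{\eqv}{$\Leftrightarrow$}

\title[Rank 2 cluster varieties]{An Elementary Proof of the Classification of Rank 2 Cluster Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster varieties; log Calabi--Yau surfaces; toric models; Newton polygons}
\subjclass[2020]{13F60, 14J32}

\begin{document}

\begin{abstract}
Mandel divided positive rank $2$ cluster varieties into the non-acyclic, the finite-type, and the remaining acyclic cases. He characterized these by tropical lines, monodromy, regular functions, quivers, root lattices, and the cluster complex. We give an elementary proof of these characterizations. A boundary curve of self-intersection $1$ produces the required toric models, and a convexity inequality for pole orders produces the required mutations. The proof uses no theta functions, scattering diagrams, or elliptic fibrations.
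\end{abstract}

\maketitle

\section{Introduction}

In \cite{Man}, Mandel classifies the cluster varieties of Fock and Goncharov \cite{FG} whose exchange matrix, of any size, has rank $2$. By work of Gross, Hacking, and Keel \cite{GHK3}, the $\cX$-space of such a variety is a family of log Calabi--Yau surfaces $U$, and the classification is phrased in terms of $U$. Its main result consists of the four lists of equivalent conditions in \cite[Theorems 4.4, 4.5, 4.7 and Proposition 4.9]{Man}. Here we give a simpler proof of all four.

We work over an algebraically closed field $\kk$ of characteristic $0$. A \emph{Looijenga pair} $(Y,D)$ consists of a smooth projective rational surface and an anticanonical cycle $D=D_1+\dots+D_n$ of rational curves, which for $n=1$ means an irreducible nodal curve. Throughout, $U=Y\setminus D$. A \emph{toric blowup} is centered at a node of $D$ and adds the exceptional curve to the boundary. A \emph{non-toric blowup} is centered at a smooth point of $D$ and replaces $D$ by its proper transform. The pairs with interior $U$, called its \emph{compactifications}, are related by toric blowups and blowdowns. A compactification is \emph{minimal} if no $D_i$ is a $(-1)$-curve. We say that $U$ is \emph{positive} if some divisor supported on $D$ has positive square.

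\subsection{Outline of the paper}

{\bf Toric models and seeds:} Section \ref{sec:models} contains the two main steps. Proposition \ref{normal} shows that a positive $U$ has a toric model of one of two kinds. Either the non-toric blowups all lie in a half-plane of the fan, or they lie on a triangle in $\PP^2$, with multiplicities $(k+2,2,2)$, $(3,3,2)$, $(4,3,2)$, or $(5,3,2)$. Both kinds come from the linear system of a boundary curve of square $1$. In \cite{Man}, the first kind is imported from \cite{Man1}, and the second is obtained case by case from a reflexive polygon, an Euler characteristic count, and elliptic fibrations.

The other main step is Lemma \ref{descent}: if a nonzero regular function vanishes along a boundary divisor, then every seed can be mutated to an acyclic one. Together with two short arguments about Newton polygons, this replaces the most substantial input to \cite{Man}. That input consists of the mirror family of \cite{GHK1}, the identification of $U$ with one of its fibers, and the description of tropicalized theta functions in \cite{Man1}.

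{\bf The tropicalization:} Section \ref{sec:trop} expresses the conditions on lines, sheets, and monodromy through one function, the angle of a sheet of the developing map.

{\bf Classification:} Section \ref{sec:class} deduces the four statements. We assume no result of \cite{Man} or \cite{Man1}. Besides standard facts on surfaces and cluster patterns, we use the existence of toric models and their relation to seeds, which are needed to state the theorems. We also use the theorem of Fomin and Zelevinsky that Dynkin seeds have finite type. A few clauses in \cite{Man} are incorrect if read literally, and Remark \ref{wording} explains how we state them.

{\bf Related work:} Elementary transformations along a $0$-curve, and the map to $\PP^2$ defined by a $(+1)$-curve, are classical. For blowdowns of anticanonical cycles see \cite{Lo,Fr}, and for these two devices applied to symplectic cycles see \cite{GL,LMM}. Minimizing a polygon over its mutation class is the method of Kasprzyk, Nill, and Prince \cite{KNP}. Lemma \ref{descent} applies this idea to polygons which do not contain the origin. Cao \cite{Cao} proves linear independence of global monomials by Newton polytopes in a general setting, and Lemma \ref{indep} is an argument of that kind; the analogue for theta functions is in \cite{CMMM}. The Riemann--Roch argument in Lemma \ref{roots} is standard in the study of roots of Looijenga pairs \cite{Lo,GHK2,Fr}.

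\section{Toric models and seeds}\label{sec:models}

\subsection{Pole orders}

A \emph{toric model} of $U$ is a sequence of non-toric blowups $\pi\colon(Y,D)\to(\overline Y,\overline D)$, where $(Y,D)$ compactifies $U$ and $(\overline Y,\overline D)$ is toric. Every $U$ has one \cite[Proposition 1.3]{GHK1}. Let $T\subset U$ be its torus and $\Lambda\cong\Z^2$ the cocharacter lattice. For primitive $u\in\Lambda$, let $k_u$ be the number of blowups on the divisor $\overline D_u$. If $k_u>0$ we call $u$ a \emph{blowup direction}. A \emph{half-plane model} is a toric model whose blowup directions lie in a closed half-plane. A model has \emph{type} $(k_1,k_2,k_3)$ if $\overline Y=\PP^2$ and the three lines are blown up $k_1$, $k_2$, and $k_3$ times.

Nonzero points $w\in\Lambda$ correspond to positive multiples $\val_w$ of the valuations along boundary divisors of compactifications of $U$. These are the nonzero integral points of the piecewise-linear space $\Ut$, which each toric model identifies with $\Lambda_\R$. For $0\ne f\in\Gamma(U,\cO_U)$, the pole order $\varphi_f(w):=-\val_w(f)$ extends to a function on $\Ut$ which does not depend on the model. In any model it is given by
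\[
\varphi_f(x)=\max\{-m(x) : z^m\text{ occurs in } f|_T\}.
\]
So $\varphi_f$ is convex and positively homogeneous \emph{in every model}. Moreover, $\varphi_g\le\varphi_f$ if and only if the Newton polygon of $g|_T$ is contained in that of $f|_T$.

Near a non-nodal point of $\overline D_u$, the character $z^m$ is a unit times the $m(u)$-th power of an equation for $\overline D_u$. Hence
\begin{equation}\label{regular}
z^m\text{ is regular on }U\iff m(u)\ge0\text{ for every blowup direction }u.
\end{equation}
By a \emph{regular character} we mean a nonzero multiple of such a function, for any toric model. A model is a half-plane model exactly when it has a non-constant regular character. Note that such a character vanishes along some boundary divisor.

\begin{lem}\label{indep}
Let $g_1,\dots,g_r$ be pairwise non-proportional regular characters, $r\geq 1$, and let $f=\sum c_ag_a$ with all $c_a\in\kk^*$. Then $f\neq0$, and every nonempty open cone contains a nonempty open cone on which $\varphi_f$ equals one of the $\varphi_{g_a}$.
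\end{lem}

\begin{proof}
Suppose that $\varphi_{g_a}=\varphi_{g_b}$ on a nonempty open set. In the model belonging to $g_a$, the first function is linear and the second is convex, so $\varphi_{g_a}\le\varphi_{g_b}$ everywhere. By symmetry they are equal. Then $g_b$ has the same one-point Newton polygon as $g_a$, so $a=b$. Thus the pole orders of the $g_a$ are pairwise distinct on a dense open set, and there the largest cannot cancel.
\end{proof}

\subsection{Seeds}

A \emph{seed} $S$ consists of a lattice $N$ with a basis $\{e_i\}$, some of whose members are declared frozen, a $\mathbb Q$-valued skew form on $N$, and rational numbers $d_i>0$ such that $\epsilon_{ij}:=d_j\langle e_i,e_j\rangle\in\Z$. Its torus $\Spec\kk[N]$ has coordinates $X_i=z^{e_i}$. Mutation at a non-frozen index $j$ applies matrix mutation to $\epsilon$ and changes coordinates by
\begin{equation}\label{mutation}
X_j'=X_j^{-1},\qquad X_i'=X_i\bigl(1+X_j^{\sign(-\epsilon_{ij})}\bigr)^{-\epsilon_{ij}}\quad(i\ne j).
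\end{equation}
Gluing the tori of all seeds mutation equivalent to $S$ gives $\cX$. A \emph{global monomial} is a monomial on one of these tori which is regular on $\cX$. A seed is \emph{acyclic} if there is no oriented cycle in the graph on its non-frozen indices which has an arrow $i\to j$ whenever $\epsilon_{ij}>0$.

We assume that $\epsilon$ has rank $2$. Let $K\subset N$ be the kernel of the form, and put $\Lambda=K^\perp\subset N^*$. From now on indices are non-frozen. We disregard those with $e_i\in K$, since they are isolated vertices and their mutations only invert $X_i$. The $j$-th column of $\epsilon$ is a vector $d_j'u_j\in\Lambda$, with $u_j$ primitive and $d'_j\in\Z_{>0}$. By skew-symmetry, we can orient $\Lambda$ so that
\begin{equation}\label{wedge}
e_i|_\Lambda=\nu_i\,(u_i\wedge\cdot)\ \text{ with }\nu_i\in\Z_{>0},\qquad\text{and hence}\qquad \epsilon_{ij}=\nu_id_j'\,(u_i\wedge u_j).
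\end{equation}

Let $T$ be any fiber of $\Spec\kk[N]\to\Spec\kk[K]$. Compactify $T$ using a smooth fan containing the rays of all $\pm u_i$. For each $i$, make $d_i'$ non-toric blowups at each of the $\nu_i$ points of $\overline D_{u_i}$ where $X_i=-1$. This is a toric model of a surface $U$, and we call $S$ a \emph{seed for $U$}. The general fibers of $\cX\to\Spec\kk[K]$ are these surfaces, up to finitely many points and complete curves. We use the following facts from \cite[Sections 3 and 5]{GHK3}.

\begin{enumerate}
\item[(S1)] Mutation at $j$ gives another seed for $U$, inducing the same orientation on $\Ut$. The two identifications of $\Ut$ with a plane differ by a map which is linear on each side of $\R u_j$. As points of $\Ut$, the $u_i$ with $i\neq j$ are unchanged, while $u_j$ is replaced by $-u_j$.
\item[(S2)] Every toric model comes from a seed with all $\nu_i=d'_i=1$. For this seed, varying the fiber $T$ moves the blowup centers independently.
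\item[(S3)] A monomial $z^e$ is regular on $\cX$ if and only if $u_i(e)\ge0$ for all $i$.
\end{enumerate}

Fact (S1) holds for special fibers as well. Indeed, \eqref{mutation} consists of elementary transformations at the curves $X_j=-1$ of the ruling with sections $\overline D_{\pm u_j}$. These are isomorphisms on the boundary, and $X_i'=X_i$ on $\overline D_{u_i}$ for $i\ne j$, so the other centers are preserved. For (S2), take one $e_i$ for each blowup, add frozen vectors corresponding to a basis of $\Lambda$, and use the form $\wedge$. By (S3) and \eqref{regular}, the \emph{global monomials on $U$}, meaning the restrictions of those on $\cX$, are up to scalars the regular characters of the seed tori.

\subsection{The cluster complex}

Tropicalizing \eqref{mutation} glues the spaces $N_\R^*$, with coordinates $x_i=\val(X_i)$, into a piecewise-linear space $\Xt\supset\Ut$. Each seed $S$ gives a cone $C_S=\{x_i\ge0\text{ for all }i\}$. Let $\cC$ be the union of these cones over a mutation class. It is the support of the (Langlands dual) \emph{cluster complex}. By \eqref{wedge},
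\begin{equation}\label{chamber}
C_S\cap\Ut=\{q\in\Lambda_\R: u_i\wedge q\ge0\text{ for all }i\}.
\end{equation}

A seed has \emph{finite type} if its cluster algebra has finitely many seeds, a property independent of coefficients. This holds if every vertex is a source or a sink and $(2\delta_{ij}-|\epsilon_{ij}|)$ is a Cartan matrix of finite type \cite[Theorem 1.5]{FZ2}. In finite type only finitely many tuples $(X_i)$ occur, by \cite[Proposition 3.9]{FZ4} applied with principal coefficients. So there are finitely many cones $C_S$, and we get the following well-known fact.

\begin{lem}\label{complete}
In finite type, $\cC=\Xt$.
\end{lem}

\begin{proof}
By \eqref{mutation}, the cones of two seeds related by mutation at $j$ share the facet $x_j=0$ and lie on opposite sides of it. So $\cC$ is closed, has nonempty interior, and has boundary contained in finitely many faces of codimension $2$. Such faces cannot disconnect $\Xt$.
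\end{proof}

\subsection{Mutating into a half-plane}

\begin{lem}\label{half}
For a seed $S$, the following are equivalent: its model is a half-plane model; $S$ is acyclic; $C_S\cap\Ut\neq\{0\}$; its torus has a non-constant regular character. Any such seed is mutation equivalent to one whose $u_i$ lie in an open half-plane.
\end{lem}

\begin{proof}
In a half-plane model the angle of $u_i$ increases strictly along arrows, by \eqref{wedge}, so $S$ is acyclic. Conversely, if $i$ is a sink then $u_i\wedge u_j\le0$ for all $j$. The other equivalences follow from \eqref{chamber} and \eqref{regular}. For the last claim, mutate once at each $u_i$ lying on one chosen boundary ray of the half-plane. By (S1), the resulting directions lie in a closed half-plane and avoid one of its boundary rays. Hence they lie in an open half-plane.
\end{proof}

\begin{lem}\label{descent}
Suppose that a nonzero regular function on $U$ vanishes along a boundary divisor. Then every seed for $U$ is mutation equivalent to an acyclic seed.
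\end{lem}

\begin{proof}
Let $\varphi$ be the pole order of the function, so that $\varphi(w)<0$ for some $w$. In the given mutation class, choose a seed minimizing the non-negative integer $\sum_i\max(\varphi(u_i),0)$. Then
\[
\varphi(u_i)\le\varphi(-u_i)\quad\text{for all }i.
\]
For $\varphi(u_i)>0$ this follows from minimality and (S1). For $\varphi(u_i)\le0$ it follows from $\varphi(u_i)+\varphi(-u_i)\ge0$.

If the $u_i$ lie in no closed half-plane, they generate $\Lambda_\R$ as a cone, so $w+au_i+bu_j=0$ for some $i,j$ and $a,b\ge0$. Convexity now gives
\begin{align*}
a\varphi(u_i)+b\varphi(u_j)&\le\varphi(-au_i)+\varphi(-bu_j)\\
&=\varphi(w+bu_j)+\varphi(w+au_i)\le2\varphi(w)+a\varphi(u_i)+b\varphi(u_j).
\end{align*}
This contradicts $\varphi(w)<0$. So the seed is acyclic by Lemma \ref{half}.
\end{proof}

\subsection{Toric models in the positive cases}

By adjunction, a $(-1)$-curve either lies in $D$ or meets it transversally once. Its contraction therefore undoes a toric or a non-toric blowup. Non-toric blowups change nothing near the nodes, so they commute with toric blowups.

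Let $C\subset Y$ be a smooth rational curve with $C^2\ge0$. Since $H^1(Y,\cO_Y)=0$, restriction to $C$ shows that $|C|$ is base point free of dimension $C^2+1$. It defines a ruling if $C^2=0$, and a birational morphism to $\PP^2$ if $C^2=1$.

\begin{lem}\label{line}
Suppose that $n\ge3$ and $D_1^2=1$. Then $U$ has a half-plane model. If $n=3$, then $(Y,D)$ itself has a model of type $(0,1-D_2^2,1-D_3^2)$.
\end{lem}

\begin{proof}
The morphism to $\PP^2$ given by $|D_1|$ is a composition of contractions of $(-1)$-curves, so the image of $D$ is a cycle. The curves $D_n,D_1,D_2$ have degree $1$ and the other components have degree $0$, so this cycle is a triangle. As $D_1^2=1$, no blowup is centered on the image of $D_1$. Performing the toric blowups first gives a toric model whose blowup directions lie in the cone spanned by the rays of the other two lines. If $n=3$, there are no toric blowups.
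\end{proof}

\begin{prop}\label{normal}
Consider the following condition on $(Y,D)$, up to relabeling:
\begin{equation}\label{star}\tag{$*$}
n=2,\ D_1^2=0,\ D_2^2\le0;\qquad\text{or}\qquad n=1,\ 1\le D^2\le4.
\end{equation}
\begin{enumerate}
\item[(a)] If $U$ is positive and has no half-plane model, then every minimal compactification satisfies \eqref{star}.
\item[(b)] If \eqref{star} holds, then $U$ has a model of type $(k+2,2,2)$ with $k\ge0$, or of type $(p,3,2)$ with $p\in\{3,4,5\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $(Y,D)$ be minimal. If $n\ge2$ and all $D_i^2\le-2$, then $(\sum a_iD_i)^2\le-\sum(a_i-a_{i+1})^2$, contrary to positivity. So if \eqref{star} fails, we may assume that $n\ge3$ and $D_1^2\ge0$, or $n=2$ and $D_1^2\ge1$, or $n=1$ and $D^2\ge5$. Blowing up the node reduces the third case to the second. In the first two cases, blow up nodes on $D_1$ until $D_1^2=0$. We then have $n\ge3$.

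Now blow up one of the two nodes on $D_1$ and contract $D_1$. This produces a new $0$-curve, lowers the square of one neighbor by $1$, and raises the square of the other by $1$. By repeating this we can give a neighbor square $1$. Lemma \ref{line} then yields a half-plane model, a contradiction.

(b) First let $(D_1^2,D_2^2)=(0,-k)$. Since $K_Y^2=4-k$, it takes $k+4$ contractions of $(-1)$-curves in fibers to make the ruling $|D_1|$ relatively minimal. These curves miss $D_1$ and differ from the bisection $D_2$, so each contraction undoes a non-toric blowup on $D_2$. Perform $k+2$ of them and then blow up a node. The squares become $(-1,1,-1)$, so Lemma \ref{line} gives a model of type $(2,0,2)$. Restoring the contracted curves gives type $(2,k+2,2)$, where the first entry belongs to $D_1$.

Next let $n=1$ and $D^2=d\leq 4$. A rational surface with $K^2<8$ has a $(-1)$-curve, which here cannot be the nodal curve $D$. So we can undo $4-d$ non-toric blowups and reach $D^2=4$. Blowing up the node gives the previous case with $k=1$, where $D_1$ is the proper transform of $D$. Restoring the $4-d$ blowups gives type $(6-d,3,2)$. Up to order, all these types are as stated.
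\end{proof}

\subsection{The intersection form}

Let $D^\perp\subset\Pic Y$ be the lattice of classes orthogonal to every $D_i$, and let $Q$ be its intersection form. Toric blowups do not change it. We take root lattices to be negative definite.

Apply the Perron--Frobenius theorem to $(D_i\cdot D_j)$ plus a large multiple of the identity. We obtain a real divisor $W=\sum a_iD_i$, with all $a_i>0$, such that
\begin{equation}\label{PF}
W\cdot D_i>0\text{ for all $i$ if $U$ is positive},\qquad W\cdot D_i\le0\text{ for all $i$ otherwise}.
\end{equation}
In the positive case we perturb and scale to make $W$ integral. It is then nef and big.

\begin{lem}\label{positive}
The following are equivalent: $U$ is positive; $\dim\Gamma(U,\cO_U)=2$; $Q$ is negative definite.
\end{lem}

\begin{proof}
For subalgebras of finitely generated domains, such as $\Gamma(U,\cO_U)$, dimension equals transcendence degree \cite{Gi}. If $U$ is positive, sections of multiples of $W$ give two algebraically independent regular functions, and $Q$ is negative definite by the Hodge index theorem.

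Suppose that $f,g$ are algebraically independent regular functions. The net without fixed components spanned by $1,f,g$ has two-dimensional image, so its members have positive square. The member corresponding to $1$ is supported on $D$, so $U$ is positive. Finally, if $Q$ is negative definite, then $\Pic(Y)_\R$ is the orthogonal sum of $D^\perp_\R$ and the span of the $D_i$. This span must then contain a class of positive square.
\end{proof}

Fix a toric model, and let $E_j$ be the total transforms of its exceptional curves. As the centers $p_j$ move along their boundary components, as in (S2), the $E_j$ and $\pi^*\Pic\overline Y$ identify the Picard groups. Let $\De$ be generated by the classes in $D^\perp$ which are effective for some position of the centers.

\begin{lem}\label{roots}
If $U$ is positive, then $\De$ is generated by the classes of square $-2$ in $D^\perp$. In particular, it does not depend on the model.
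\end{lem}

\begin{proof}
An effective divisor with class in $D^\perp$ has degree $0$ against $W$, so its components are disjoint from $D$. They are $(-2)$-curves by Lemma \ref{positive} and adjunction.

Conversely, let $\beta=\pi^*\overline\beta-\sum b_jE_j\in D^\perp$ have square $-2$. Some $b_j$ is nonzero, because the components of $\overline D$ span $\Pic\overline Y$. Translating $p_j$ by $s\in\kk^*$ multiplies $\cO(\beta)|_D\in\Pic^0D\cong\kk^*$ by $s^{\pm b_j}$. So we may assume that $\cO(\beta)|_D$ is trivial. Suppose that neither $\beta$ nor $-\beta$ is effective. Then $h^2(\beta)=h^0(-D-\beta)=0$, and Riemann--Roch gives $h^1(\beta)=0$. Also $h^2(\beta-D)=h^0(-\beta)=0$. This contradicts the exact sequence $H^1(\beta)\to H^1(\cO_D)\to H^2(\beta-D)$, whose middle term is $\kk$.
\end{proof}

\begin{lem}\label{lattices}
\begin{enumerate}
\item[(a)] If the blowup directions lie in an open half-plane, then $U$ is positive and $\De=\bigoplus_uA_{k_u-1}$, where $u$ runs over the blowup directions.
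\item[(b)] For the types $(k+2,2,2)$ and $(p,3,2)$ in Proposition \ref{normal}, $\De=D^\perp$, and this lattice has type $D_{k+4}$ and $E_{p+3}$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{regular}, the exponents of the regular characters of $T$ generate $\Lambda^*$. So $U$ is positive by Lemma \ref{positive}, and no complete curve in $U$ meets $T$. For any position of the centers, a curve disjoint from $D$ is thus $\pi$-exceptional. Its class is $E_i-E_j$ for two blowups in the same direction. Up to sign, every such difference occurs when its two centers collide.

(b) Let $h$ be the class of a line, and let $E_{ij}$ be the exceptional classes over the $i$-th side of the triangle. The classes $h-E_{11}-E_{21}-E_{31}$ and $E_{ij}-E_{i,j+1}$ form a basis of $D^\perp$ with the stated Dynkin diagram. Now apply Lemmas \ref{positive} and \ref{roots}.
\end{proof}

\section{Angles in $\Ut$}\label{sec:trop}

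\subsection{The developing map and lines}

Take a compactification with $n\ge3$, and let $w_i\in\Ut$ be the point corresponding to $D_i$. The integral linear structure on $\Ut\setminus\{0\}$ defined in \cite{GHK1} has charts in which
\begin{equation}\label{chart}
w_{i-1}+D_i^2\,w_i+w_{i+1}=0.
\end{equation}
In any toric model, it agrees with the linear structure of $\Lambda_\R$ away from the rays of the blowup directions.

Continuing a chart gives the \emph{developing map} $\delta$ from the universal cover of $\Ut\setminus\{0\}$ to $\R^2\setminus\{0\}$. The polar angle of $\delta$ identifies the set of rays in the cover with an open interval $J\subset\R$. One counterclockwise turn about the origin acts on $J$ by an increasing homeomorphism $F$, and on $\R^2$ by a matrix $\gamma\in\mathrm{SL}_2(\Z)$. The \emph{monodromy} is $\mu=\gamma^{-1}$. We extend $F$ to $\R$ as a lift of the action of $\gamma$ on rays. The \emph{sheet} starting at $\theta\in J$ is the sector $[\theta,F(\theta)]$. Its angle is
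\[
\alpha(\theta):=F(\theta)-\theta>0,
\]
and it is \emph{convex} if $\alpha(\theta)\le\pi$. If $x\in\R^2$ has angle $\theta$, then $\sin\alpha(\theta)$ has the sign of $x\wedge\gamma x$.

A \emph{line} is a maximal straight path in $\Ut\setminus\{0\}$ which is not a ray. It \emph{wraps} if it misses at most one ray. A lift of a line sweeps out an interval of rays of the form $(\theta,\theta+\pi)\cap J$.

\begin{lem}\label{angle}
\begin{enumerate}
\item[(a)] If $J\ne\R$, then $\delta$ is injective, every sheet is convex, and every line meets every ray infinitely often. Moreover, $\gamma$ has a positive eigenvalue, and $x\wedge\gamma x>0$ for some $x$.
\item[(b)] If $J=\R$, then $U$ is positive, $\delta$ is not injective, and each line meets each ray finitely often. A line sweeping out $(\theta,\theta+\pi)$ wraps if and only if $\alpha(\theta)\le\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
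(a) A finite endpoint $\theta_0$ of $J$ is fixed by $F$, which gives the positive eigenvalue. All of $\theta_0+\pi\Z$ is then fixed, so $J$ has length at most $\pi$. Hence $\delta$ is injective and $0<\alpha<\pi$ on $J$. Also, every nonempty interval $(\theta,\theta+\pi)\cap J$ reaches an end of $J$, and so contains infinitely many successive sheets.

(b) The criterion for wrapping holds because $[\theta,F(\theta))$ represents each ray exactly once. It remains to prove positivity. With $W$ as in \eqref{PF}, let $\psi$ be the function which is linear between consecutive rays $w_i$ and has $\psi(w_i)=a_i>0$. As $J=\R$, it tends to $+\infty$ at both ends of any line. If $U$ were not positive, we would have $a_{i-1}+D_i^2a_i+a_{i+1}\le0$ for all $i$. By \eqref{chart}, $\psi$ would then be concave along the line, which is impossible.
\end{proof}

\begin{obs}\label{straight}
Suppose that $0\neq q\in\Lambda_\R$ satisfies $u\wedge q\ge0$ for every blowup direction $u$. The open half-plane $P_q=\{x:q\wedge x>0\}$ contains no blowup direction, so it is a linear chart. The ordinary lines in $P_q$ parallel to $q$ are thus lines of $\Ut$ which do not wrap. In particular $J=\R$, and these are all the lines whose interval $(\theta,\theta+\pi)$ starts at the ray of $q$.

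It follows that any half-plane model gives a line which does not wrap. More specifically, $\{\varphi_g=1\}$ is such a line for every non-constant regular character $g$.
\end{obs}

\subsection{Monodromy}

For primitive $u$, put $\tau_u(x)=x+(u\wedge x)u$. Let $\tilde\tau_u\colon\R\to\R$ be the lift of its action on rays which fixes the angles of $\pm u$. This lift is increasing, and $\tilde\tau_u(\theta)\le\theta$ because $x\wedge\tau_ux\le0$.

Take a toric model. Starting from a ray which is not a blowup direction, list the distinct blowup directions counterclockwise as $y_1,\dots,y_r$, with multiplicities $k_1,\dots,k_r$. Each blowup lowers a self-intersection by $1$. So by \eqref{chart}, the developing map is composed on the right with $\tau_{y_i}^{k_i}$ on crossing $y_i$. After one turn we obtain
\begin{equation}\label{product}
\gamma=\tau_{y_1}^{k_1}\cdots\tau_{y_r}^{k_r},\qquad F(\theta)=\tilde\tau_{y_1}^{k_1}\cdots\tilde\tau_{y_r}^{k_r}(\theta+2\pi).
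\end{equation}
The second formula holds at the starting ray by continuity of the developed angle, and then everywhere because both sides lift $\gamma$. It shows that $\alpha\le2\pi$, and that omitting blowups can only increase $F$.

\begin{rmk}\label{rational}
If $J=\R$ and $\alpha(\theta)\le\pi$ for some $\theta$, then this holds in a rational direction. Indeed, either $\alpha<\pi$ on an open set, or $\pi\le\alpha\le2\pi$ everywhere. In the second case the integral form $x\wedge\gamma x$ is semi-definite and vanishes in the direction $\theta$. So either that direction is rational, or the form is zero and $\alpha$ is constant.
\end{rmk}

We recall Kodaira's conjugacy classes in $\mathrm{SL}_2(\Z)$. For $k\ge0$, the classes $I_k$ and $I_k^*$ are those of $\mat1k01$ and $-\mat1k01$. If $|\Tr\gamma|<2$, then $x\wedge\gamma x$ is a definite form of discriminant $-3$ or $-4$, whose sign is that of the lower left entry of $\gamma$. The trace and this sign determine the class. Traces $1,0,-1$ give $II,III,IV$ for the negative sign, and $II^*,III^*,IV^*$ for the positive sign. Reversing the orientation of $\Ut$ exchanges the diagonal entries of $\gamma$ in suitable bases, so it preserves each of these classes.

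For a model of type $(k_1,k_2,k_3)$, formula \eqref{product} reads
\[
\gamma=\begin{pmatrix}1&k_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-k_2&1\end{pmatrix}\begin{pmatrix}1-k_3&k_3\\-k_3&1+k_3\end{pmatrix}.
\]
Table \ref{table} lists the products we need.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|}\hline
Type of model & $\gamma=\mu^{-1}$ & Kodaira class\\\hline
$(k,0,0)$, $k\ge0$ & $\mat1k01$ & $I_k$\\\hline
$(p,1,0)$, $p=1,2,3$ & $\mat{1-p}{p}{-1}{1}$ & $II$, $III$, $IV$\\\hline
$(k+2,2,2)$, $k\ge0$ & $\mat{-1}{-k}{0}{-1}$ & $I_k^*$\\\hline
$(p,3,2)$, $p=3,4,5$ & $\mat{p-1}{2-3p}{1}{-3}$ & $IV^*$, $III^*$, $II^*$\\\hline
\end{tabular}
\medskip
\caption{Models with Kodaira monodromy.}\label{table}
\end{table}

\begin{lem}\label{kodaira}
If $\gamma$ lies in one of Kodaira's classes, then $J=\R$. For the starred classes $\alpha\le\pi$ everywhere, and for the unstarred classes $\alpha>\pi$ everywhere.
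\end{lem}

\begin{proof}
A starred matrix has $x\wedge\gamma x\ge0$ and no positive eigenvalue. An unstarred matrix has $x\wedge\gamma x\le0$ and no negative eigenvalue. In both cases $J=\R$ by Lemma \ref{angle}(a). In the first case $\sin\alpha\ge0$ and $\alpha\ne2\pi$, and in the second $\sin\alpha\le0$ and $\alpha\ne\pi$. Now use $0<\alpha\le2\pi$.
\end{proof}

\section{Classification}\label{sec:class}

Let $U$ be the interior of any Looijenga pair, not assumed positive, and let $S_0$ be \emph{any} seed for $U$. Global monomials and $\cC$ refer to the mutation class of $S_0$. The first condition in each statement below depends only on the cycle of numbers $D_i^2$. So the other conditions, too, are independent of $S_0$ and invariant under deformation of $U$.

\subsection{The positive non-acyclic cases}

\begin{thm}[all lines wrap]\label{all}
The following are equivalent:
\begin{enumerate}
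\item Every line in $\Ut$ wraps, and meets each ray only finitely often.
\item All sheets are convex, and $\delta$ is not injective.
\item $\dim\Gamma(U,\cO_U)=2$, and no nonzero regular function vanishes along a boundary divisor of any compactification.
\item $\mu^{-1}$ has Kodaira class $I_k^*$, $II^*$, $III^*$, or $IV^*$.
\item Every minimal compactification satisfies \eqref{star}. Equivalently, some minimal compactification does.
\item $U$ has a model of type $(k+2,2,2)$ with $k\ge0$, or $(3,3,2)$, $(4,3,2)$, or $(5,3,2)$.
\item $\De=D^\perp$, and $Q$ has type $D_m$ with $m\ge4$, or $E_6$, $E_7$, or $E_8$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)\eqv(2) is Lemma \ref{angle}.

Each of (1), (3), and (7) makes $U$ positive, by Lemma \ref{angle} or Lemma \ref{positive}. Each also excludes a half-plane model. For (1) this is Observation \ref{straight}, for (3) it follows from \eqref{regular}, and for (7) it follows from Lemmas \ref{half} and \ref{lattices}(a). So by Proposition \ref{normal}(a), each implies \eqref{star} for every minimal compactification. Minimal compactifications exist, and \eqref{star} for one of them implies (6) by Proposition \ref{normal}(b).

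(6)\imp(7) is Lemma \ref{lattices}(b), (6)\imp(4) is Table \ref{table}, and (4)\imp(2) is Lemma \ref{kodaira}. Finally, we saw that under (1) the surface $U$ is positive and has no half-plane model. Hence (1)\imp(3) by Lemmas \ref{positive} and \ref{descent}.
\end{proof}

Up to the position of the centers, the models in (6) come from the seed with three basis vectors, none frozen, with $\langle e_1,e_2\rangle=\langle e_2,e_3\rangle=\langle e_3,e_1\rangle=1$, and with the listed triple as $(d_1,d_2,d_3)$.

\subsection{The acyclic cases}

\begin{thm}[some line does not wrap]\label{acyclic}
The following are equivalent:
\begin{enumerate}
\item Some line in $\Ut$ does not wrap.
\item $U$ has a half-plane model.
\item $S_0$ is mutation equivalent to an acyclic seed.
\item $\cC\cap\Ut\ne\{0\}$.
\item $U$ has a non-constant global monomial.
\item $Q$ is negative definite, and $\De$ is a direct sum of root lattices of type $A$.
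\end{enumerate}
In these cases $S_0$ can be mutated so that the blowup directions lie in an open half-plane, and $\De=\bigoplus_uA_{k_u-1}$ for any such model.
\end{thm}

\begin{proof}
Each of (1) and (6) makes $U$ positive and is incompatible with the conditions of Theorem \ref{all}. So each implies (2), by Proposition \ref{normal}(a). Observation \ref{straight} gives (2)\imp(1). For (2)\imp(3), apply Lemma \ref{descent} to a non-constant regular character. Lemma \ref{half} gives (3)\eqv(4)\eqv(5). Together with Lemmas \ref{lattices}(a) and \ref{positive}, it also gives (3)\imp(6) and the last sentence.
\end{proof}

\begin{thm}[no line wraps]\label{finite}
The following are equivalent:
\begin{enumerate}
\item No line in $\Ut$ wraps.
\item No sheet is convex.
\item $\Gamma(U,\cO_U)\neq\kk$, and the global monomials, taken up to scalars, form a basis of $\Gamma(U,\cO_U)$.
\item $\mu^{-1}$ has Kodaira class $I_k$, $II$, $III$, or $IV$.
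\item $S_0$ has finite type.
\item $U$ has a seed with all $\nu_i=d_i'=1$ whose non-frozen quiver has type $A_1^k$ with $k\ge0$, or $A_2$, $A_3$, or $D_4$.
\item $\cC\supset\Ut$.
\end{enumerate}
In these cases $\cC=\Xt$, and $U$ has a model from the first two rows of Table \ref{table}. Moreover, $S_0$ can be mutated so that, for each non-frozen $i$, either $X_i$ or $X_i^{-1}$ is a global monomial.
\end{thm}

\begin{proof}
(1)\eqv(2) is Lemma \ref{angle}, and (4)\imp(2) is Lemma \ref{kodaira}.

Assume (1) and (2). We prove (4), (5), and (6). By Theorem \ref{acyclic}, we can mutate $S_0$ to a seed $S$ whose directions lie in an open half-plane. If we omit any factors from \eqref{product}, we still have $\pi<F(\theta)-\theta\le2\pi$ for all $\theta$. So no subproduct has a negative eigenvalue, that is, every subproduct has trace greater than $-2$. For two distinct directions,
\[
\Tr\bigl(\tau_u^{k_u}\tau_v^{k_v}\bigr)=2-k_uk_v(u\wedge v)^2,
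\]
so $|u\wedge v|=1$ and $k_uk_v\le3$. Three distinct directions would therefore be $(1,0),(1,1),(0,1)$ in a suitable oriented basis. But $\tau_{(1,0)}\tau_{(1,1)}\tau_{(0,1)}=\mat{-4}{3}{-3}{2}$ has trace $-2$. So there are at most two directions. Up to toric blowups and blowdowns, the model has type $(k,0,0)$, or $(p,1,0)$ with $p\le3$.

Table \ref{table} now gives (4), and (S2) gives (6). By \eqref{wedge}, the diagram of $S$ either has no edges, or is a star whose edge weights $|\epsilon_{ij}\epsilon_{ji}|$ add up to $p\le3$. These stars are the Dynkin diagrams $A_2$, $A_3$, $B_2$, $D_4$, $B_3$, $C_3$, and $G_2$. Every vertex is a source or a sink. This gives (5) and, by (S3), the claim about $X_i^{\pm1}$.

By Lemma \ref{complete}, (5) implies $\cC=\Xt$, and hence (7). Under (7), equation \eqref{chamber} and Observation \ref{straight} show that every line lies in $P_q$ and is parallel to $q$, for some seed $S$ and some $0\neq q\in C_S\cap\Ut$. So (7)\imp(1). The seed in (6) has finite type, since any orientation of a tree can be mutated to a bipartite one. Applying (5)\imp(1) to that seed gives (6)\imp(1). It remains to treat (3).

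(7)\imp(3). Theorem \ref{acyclic} gives a non-constant function, and Lemma \ref{indep} gives linear independence. We show that a regular function $f$ is in the span of the global monomials, by induction on the number of lattice points in its Newton polygon for $S_0$. We may assume that $f$ is non-constant. It then has a pole, so $\varphi_f$ is positive and linear on some open cone. Extend a segment of $\{\varphi_f=1\}$ in this cone to a line, and take $S$ and $q$ for this line as above. Near the segment we have $\varphi_f=-m$, where $m$ is a vertex of the Newton polygon of $f$ for $S$. Here $-m$ is a positive multiple of $q\wedge\cdot$, so $m(u_i)\ge0$ for all $i$, and $z^m$ is a global monomial. Subtract the $z^m$ term from $f$. The result $f'$ is zero, or satisfies $\varphi_{f'}\le\varphi_f$ and $\varphi_{f'}\ne\varphi_f$. These relations do not depend on the seed, so the Newton polygon for $S_0$ has also shrunk.

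(3)\imp(1). There is a non-constant global monomial. So by Theorem \ref{acyclic} we have $J=\R$, and there is a seed with $u_1,\dots,u_s$ in an open half-plane. Number these vectors counterclockwise. The open cone $\sigma=\{x:u_i\wedge x>0\text{ for all }i\}$ is nonempty and contains no $u_i$. Suppose that a line $L$ wraps. By Remark \ref{rational}, we may assume that it has rational slope. It meets $\sigma$, so after rescaling it has a segment $\ell\subset\sigma$ on which $-m=1$, for some $m\in\Lambda^*$. Consider
\[
f=z^m\prod_{i=1}^s(1+X_i)^{b_i},\qquad b_i\in\Z_{\geq 0}.
\]
At a blowup center belonging to the index $i$, the factor $1+X_i$ vanishes. The factors with $j<i$ are regular there, because $u_j\wedge u_i\ge0$. So if we choose $b_s,b_{s-1},\dots,b_1$ successively large enough, then $f$ has no pole on any exceptional curve, and is regular on $U$. Every $X_i$ has positive valuation on $\sigma$, so $\varphi_f=-m$ there. By (3) and Lemma \ref{indep}, some global monomial $g$ has $\varphi_g=1$ on a subsegment of $\ell$. Then $L=\{\varphi_g=1\}$, which does not wrap by Observation \ref{straight}. This is a contradiction.
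\end{proof}

By Theorems \ref{all} and \ref{finite}, a Kodaira class determines the type of a model of $U$ through Table \ref{table}. Since the centers can be moved freely, it determines $U$ up to deformation.

\begin{prop}[the remaining positive cases]\label{mixed}
The following are equivalent:
\begin{enumerate}
\item $\Ut$ has both a line which wraps and a line which does not.
\item There are both convex and non-convex sheets.
\item $S_0$ is mutation equivalent to an acyclic seed, but does not have finite type.
\item Either $\Tr\mu<-2$, or $\mu$ is conjugate to $\mat{-1}{a}{0}{-1}$ with $a<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{angle} gives (1)\eqv(2), and Theorems \ref{acyclic} and \ref{finite} give (1)\eqv(3). Condition (4) says that $\gamma$ has a negative eigenvalue and is not of class $I_k^*$. Under (2), continuity gives $\alpha(\theta)=\pi$ for some $\theta$, and hence a negative eigenvalue. Theorem \ref{all} excludes $I_k^*$, so (4) holds. Conversely, under (4) there is no positive eigenvalue, so $J=\R$. As $\gamma$ is in none of Kodaira's classes, Theorems \ref{all} and \ref{finite} leave only (2).
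\end{proof}

\begin{rmk}\label{wording}
Our statements differ from the wording of \cite{Man} in three places.
\begin{enumerate}
\item[(i)] The origin always lies in $\cC$, and $1$ is always a global monomial. Conditions (4) and (5) of Theorem \ref{acyclic} exclude these trivial cases explicitly.
\item[(ii)] The formula for $\De$ in Theorem \ref{acyclic} does not hold for arbitrary models. For type $(1,1,1)$ it would give $0$, whereas $\De=A_1$. We state it for directions in an open half-plane, which is what the proof in \cite{Man} uses. For a seed with distinct $u_i$ and all $\nu_i=1$, it reads $\bigoplus_iA_{d_i'-1}$.
\item[(iii)] Condition (3) of \cite[Theorem 4.7]{Man} asserts, along with the basis property, that every $X_i$ is a global monomial. By (S3), a non-frozen $X_i$ is global only when $i$ is a source, so this fails already for $A_2$. The last sentence of Theorem \ref{finite} is a correct substitute. In our condition (3) the clause is replaced by its consequence $\Gamma(U,\cO_U)\ne\kk$, so the implications from the original condition are included.
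\end{enumerate}
\end{rmk}

\end{document}
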